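\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Core}{\textsc{Core}}
\newcommand{\Grow}{\textsc{Grow}}
\DeclareMathOperator{\dist}{dist}

\title{Deterministic Decremental Strong Connectivity\\ via Lazy Directed Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Directed expander decompositions were devised to remove randomness from algorithms that maintain strongly connected components (SCCs) under edge deletions. Yet their near-linear time constructions are themselves randomized, and the deterministic constructions lose superpolylogarithmic factors. We show that strong connectivity can be maintained without ever certifying that a graph is an expander.

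We give a deterministic algorithm that maintains the exact SCCs of an $m$-edge directed graph under edge deletions in total time $\Ot(mh^2)$.\footnote{Throughout, $\Ot(\cdot)$ hides a fixed power of $\log m$.} Here $h$ is the least number such that every SCC is, at all times, held together by cycles with at most $h$ edges. The time is near-linear, for example, whenever the SCCs have polylogarithmic diameter. For arbitrary graphs and deletion sequences, we deterministically maintain the SCCs of the graph minus a growing set of $O(\phi m\log m)$ edges in total time $\Ot(m/\phi^2)$.

Both results come from a lazy cut-matching game. Its cuts are produced only by failures of a recursive data structure, and its witnesses are embedded so that one deletion causes at most one deletion on each level of the recursion. A deterministic near-linear bound for exact SCCs on all deletion sequences remains open.
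\end{abstract}

\section{Introduction}

Expanders are the main tool for making a dynamic graph algorithm safe against an adversary who knows its state. Decremental strong connectivity shows why. The fast randomized algorithms \cite{RZ08,CHILP16,BPW19} certify a component by an in-tree and an out-tree at a random root. An adversary who knows the root can cut it off with a few deletions and force the trees to be rebuilt. Bernstein, Probst Gutenberg and Saranurak \cite{BPS20} therefore replaced the root by an expander, which no short sequence of deletions can destroy. For this purpose they introduced decompositions of the following kind.

\begin{definition}[Directed Decompositions]\label{def:dec}
A \emph{decomposition} of a directed graph $G=(V,E)$ is a partition $\mathcal X$ of $V$ together with a set $E^r\subseteq E$ such that deleting $E^r$ and contracting every $X\in\mathcal X$ leaves an acyclic graph. It is a \emph{$\phi$-expander decomposition} if every $G[X]$ has conductance at least $\phi$ in both directions. It is a \emph{strong decomposition} if every $G[X]$ is strongly connected.
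\end{definition}

Improving on \cite{BPS20,HKPW23}, Sulser and Probst Gutenberg \cite{SP25} showed how to maintain a $\phi$-expander decomposition with $|E^r|=\Ot(\phi m)$ under edge deletions in total time $\Ot(m/\phi^2)$. Their algorithm has one randomized step, the cut player of the cut-matching game \cite{KRV09,Lou10}. The known deterministic cut players \cite{CGLNPS20,BPS20,Chu23} lose a superpolylogarithmic factor in time or in quality, and removing this loss is a well-known open problem (see \cite{MPY26}). So the polylogarithmic bounds of \cite{SP25} have not been available for derandomization, the task for which the decomposition was made. The best deterministic bound for decremental SCCs is $m^{1+o(1)}$. It is obtained with an interior point method \cite{BCKLMPS24} and contains a factor $2^{(\log m)^{\Omega(1)}}$. Appendix~\ref{app:prev} gives more background.

\subsection{Our Contribution}

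We remove the randomness at polylogarithmic cost by dispensing with the cut player. The running time of our exact algorithm depends on the following parameter.

\begin{definition}[Mesh]
The \emph{mesh} of a strongly connected graph is the least integer $h\ge1$ such that the edges lying on directed cycles with at most $h$ edges form a connected spanning subgraph.
\end{definition}

The mesh is at most the diameter plus one, and it can be much smaller. For instance, a bidirected path has mesh $2$.

\begin{theorem}\label{thm:scc}
There is a deterministic data structure that explicitly maintains the SCCs of an $m$-edge directed graph, and the set of vertices reachable from a fixed source, under any sequence of edge deletions. Its total time is
\[
\Ot\Big(\sum_{v}\deg(v)\,h(v)^2\Big)\le \Ot(mh^2),
\]
where $h(v)$ is the largest mesh of an SCC that ever contains $v$, and $h=\max_v h(v)$.
\end{theorem}

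The data structure is correct on every input and is not told $h$. Our second theorem has no such parameter. In exchange, it sets a few edges aside.

\begin{theorem}\label{thm:dec}
Given $\phi\in(0,1]$ and an $m$-edge directed graph undergoing edge deletions, there is a deterministic data structure that maintains a strong decomposition $(\mathcal X,E^r)$ in total time $\Ot(m/\phi^2)$. The partition $\mathcal X$ is only ever refined, and $O(\phi m\log m)$ edges enter $E^r$ over the entire sequence.
\end{theorem}

This matches the total time of \cite{SP25} without randomness, for a weaker guarantee on the parts. Two limitations should be stated plainly. First, we do not compute an expander decomposition: our parts are strongly connected, but they may contain sparse cuts that the deletions never expose. Second, Theorem~\ref{thm:scc} is not near-linear on all sequences. It improves on \cite{BCKLMPS24} only while $h^2$ is below the subpolynomial overhead of that algorithm.

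\subsection{Applications}

\begin{enumerate}
\item If all SCCs have polylogarithmic diameter throughout, Theorem~\ref{thm:scc} gives total time $\Ot(m)$. This is the case that a single random root solves directly \cite{RZ08}. To our knowledge, no deterministic near-linear bound was known for it.
\item The same bound holds for components of any diameter that are assembled from short cycles. It also holds for single-source reachability in such graphs, however long the paths from the source are. The acyclic part of the graph is unrestricted.
\item For every graph and every constant $c$, Theorem~\ref{thm:dec} maintains, in total time $\Ot(m)$, the exact SCCs of a subgraph that omits at most $m/\log^c m$ of the current edges.
\end{enumerate}

\subsection{Our Techniques}

\paragraph{High-Level Strategy.} We replace the root by a large shrinking set of vertices that are known to reach each other. Shallow trees attach all other vertices to this set. To know that the roots reach each other, we embed a smaller \emph{witness} graph $W$ on them and solve the same problem in $W$. Such chains of witnesses appear in the short-path oracles of \cite{CS21,BPS20}. They lose superpolylogarithmic factors in two places. Each witness must be certified to expand. Also, each embedding has congestion, so one deletion becomes many deletions one level down.

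\paragraph{The Adversary as the Cut Player.} We never test whether $W$ expands. The recursive data structure either keeps half of $W$ mutually reachable, or stops and returns a balanced sparse cut of $W$. In the second case we add matchings across the cut and restart it. The entropy argument of \cite{KKOV07,BPS20} does not depend on where the cuts come from, so there are only $O(\log m)$ restarts. Sparse cuts that cause no failure are never found, and need not be.

\paragraph{One Deletion per Level.} Our recursion has nearly logarithmic depth, so even congestion $2$ is too much. We give each witness vertex a private set of host vertices, and each witness edge runs inside the sets of its two endpoints. One deletion then kills at most one witness vertex. Keeping deletions from multiplying is also the principle behind recent work on undirected connectivity \cite{MP26,MPY26}.

The difficulty is that private sets obstruct the routing of later matchings. We therefore equip each witness vertex with a shallow out-tree and a shallow in-tree of size $t$, as is done when building minors in expanders \cite{Mon15}, but make only the top of each tree private. The unclaimed tree vertices outnumber all private vertices by a large factor. So if routing fails, the cause is a cut that is sparse in the host graph itself.

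\paragraph{A Sketch of the Runtime.} Suppose the host has $N$ vertices and receives $k$ deletions, and the witness has $M$ vertices. We discard the witness after $\tilde\Omega(M)$ deletions, or after sparse cuts have removed $tM/\mathrm{polylog}(m)$ vertices. We choose $t$ to be a much larger power of $\log m$ than this last denominator. All recursive instances together then have at most $N/2+\Ot(k)$ vertices and receive at most $k$ deletions. Hence the polylogarithmic losses add up over the levels and do not multiply.

\paragraph{Roadmap.} Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:core} presents the recursion. Section~\ref{sec:cluster} combines it with the congestion balancing of \cite{BPS20} to keep one cluster of the input graph strongly connected. Theorems~\ref{thm:dec} and~\ref{thm:scc} are deduced in Appendices~\ref{app:dec} and~\ref{app:scc}.

\section{Preliminaries}\label{sec:prelim}

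\paragraph{Graphs.} Graphs are directed and may have parallel edges. We write $G$ for the current input graph and $m\ge2$ for its initial number of edges. We may assume that it initially has no isolated vertices. The \emph{weight} $w(v)=\deg(v)\ge1$ is the initial degree of $v$, so $w(V)=2m$. We write $e(A,B)$ for the number of edges from $A$ to $B$. The \emph{out-ball} of radius $i$ around a set consists of the vertices at distance at most $i$ from it. The \emph{in-ball} is the out-ball in the reversed graph.

\paragraph{Dynamic Primitives.} Consider a graph with $m'$ vertices and edges that undergoes deletions, and a shrinking vertex set $R$. An \emph{ES-tree} of depth $d$ \cite{ES81,HK95} maintains shortest paths from $R$ to all vertices within distance $d$, and reports the vertices that are farther away, in total time $O(m'd)$. The same holds for paths to $R$.

We also use the deterministic connectivity structure of \cite{HLT01} for undirected graphs. It supports edge insertions and deletions in polylogarithmic amortized time. Its Euler tour trees identify the component of a node and count its marked nodes in logarithmic time, and they list a component in time linear in its size.

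\paragraph{Flows.} Augmenting along a blocking flow increases the residual distance from source to sink by at least one \cite{Din70}. With integer capacities, an integral blocking flow in a network of size $m'$ can be found in time $O(m'\log m')$ \cite{ST83}.

\paragraph{The Cut-Matching Game.} We use the following version.

\begin{definition}
A \emph{sparse bisection} of an $M$-vertex graph is a partition $(A,B)$ of its vertices with $|A|,|B|\ge M/10$ and $e(A,B)\le M/20$. A \emph{round} on a graph $W$ takes a sparse bisection $(A,B)$ of $W$ and subsets $A_0\subseteq A$ and $B_0\subseteq B$ of size $\lceil M/10\rceil$. It adds to $W$ a perfect matching directed from $A_0$ to $B_0$, and one directed from $B_0$ to $A_0$.
\end{definition}

\begin{lemma}[cf.\ \cite{KKOV07,BPS20}]\label{lem:game}
Starting from the edgeless graph on $M$ vertices, at most $800\ln M$ rounds can be played.
\end{lemma}

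A proof is in Appendix~\ref{app:game}. We fix
\[
\Delta=\lceil 800\ln(2m)\rceil,\qquad \eta=\frac1{100\Delta},\qquad \eps=\frac{\eta}{8\Delta}.
\]
Every game in this paper has at most $2m$ vertices. So it lasts at most $\Delta$ rounds, and its graph has in-degrees and out-degrees at most $\Delta$.

\section{The Lazy Cut-Matching Framework}\label{sec:core}

The following data structure takes the place of both the cut player and expander pruning. It makes no assumption on the expansion of its input.

\begin{theorem}\label{thm:core}
Let $H$ be a graph with $N\le 2m$ vertices and with in-degrees and out-degrees at most $\Delta$. Let $D\subseteq V(H)$ be a set of deleted vertices. An initial set $D$ is given, each update adds one vertex to $D$, and $|D|\le\eta N$ holds throughout. There is a deterministic data structure $\Core(H,D)$ that, after initialization and after each update, either
\begin{enumerate}
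\item explicitly holds a set $K\subseteq V(H)\setminus D$ with $|K|\ge N/2$ whose vertices reach each other in $H-D$, or
\item returns a sparse bisection of $H$ and stops.
\end{enumerate}
The set $K$ only shrinks. Initialization and $k$ updates take total time $\Ot(N+k)$.
\end{theorem}

The paths in the first item may leave $K$. The bisection in the second item refers to all of $H$, including the deleted vertices.

\paragraph{Parameters.} We use the integers
\[
r=\frac{\Delta}{\eta},\qquad x=\frac{64r}{\eta\eps},\qquad t=\frac{100\,xr\Delta}{\eps},\qquad M=\Big\lfloor\frac{\eta N}{2t}\Big\rfloor .
\]
The first three are polylogarithmic in $m$ and are the same on every level of the recursion.

\paragraph{Small Graphs.} If $N<4t/\eta$, we recompute the SCCs of $H-D$ after every update, in time $\Ot(1)$. If one of them has more than $N/2$ vertices, it is $K$, and it can only shrink. Otherwise, let $A$ be the shortest suffix of a topological order of the SCCs that has at least $N/10$ vertices. Then $|A|<3N/5$, and every edge leaving $A$ ends in $D$. There are at most $\Delta\eta N\le N/20$ such edges, so we return $(A,V(H)\setminus A)$.

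From now on $N\ge4t/\eta$, so that $2\le M\le N/2$ and $N/M\le 4t/\eta$.

\paragraph{Pruning.} Initially $K=V(H)\setminus D$. A nonempty set $S\subseteq K$ is \emph{out-thin} in $K$ if $|S|\le N/2$ and $S$ has at most $2\eta|S|$ out-neighbors in $K\setminus S$. \emph{In-thin} sets are defined with in-neighbors. A vertex leaves $K$ only when it is deleted, or when we \emph{prune} a thin set that contains it. As soon as $N/5$ or more vertices have been pruned, we stop and return the bisection of Claim~\ref{cl:cut}.

Thin sets are found by ball growing. Given a subgraph, a nonempty set $Z$ and a direction, the procedure $\Grow$ computes the balls $Z=Z_0\subseteq Z_1\subseteq\cdots$ around $Z$. It returns the first $Z_i$ with $|Z_{i+1}|\le(1+\eta)|Z_i|$. Since $(1+\eta)^r\ge2^\Delta\ge N$, we have $i<r$. The time is $O(\Delta|Z_i|)$.

\paragraph{Epochs.} The data structure works in epochs. An epoch ends as soon as it has seen more than $\eta M/2$ updates, or has pruned more than $\eps Mt/8$ vertices. Whatever procedure is running is then abandoned, and a new epoch starts. Only $K$, $D$ and the list of pruned sets carry over.

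\paragraph{Hubs.} An epoch begins by constructing $M$ \emph{hubs}. Set $K'=K$ and repeat the following. Pick $c\in K'$ and run $\Grow$ from $c$ in $H[K']$ in both directions, interrupting each search once it has discovered $t$ vertices.
\begin{itemize}
\item If both searches discover $t$ vertices, create a hub $a$ with \emph{center} $c_a=c$. Let $O_a$ and $I_a$ be the breadth-first out-tree and in-tree of the two searches. Each has $t$ vertices and depth at most $r$. Remove both trees from $K'$.
\item Otherwise, one search returns a set of fewer than $t$ vertices that is thin in $K'$. Remove this set from $K'$ and call it \emph{tentatively pruned}.
\end{itemize}
If the pruned and the tentatively pruned vertices together number at least $N/5$, we stop and return the bisection of Claim~\ref{cl:cut}. Until then $|K'|\ge N-2\eta N-N/5>0$. Once there are $M$ hubs, we forget the tentatively pruned sets, which remain in $K$. The trees of different hubs are disjoint, while $O_a$ and $I_a$ may overlap.

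\paragraph{Ownership and Ports.} Each vertex will be \emph{owned} by at most one hub, and $Y$ denotes the set of owned vertices. A vertex is \emph{heavy} in a tree if its subtree has at least $x$ vertices. At first, hub $a$ owns the vertices that are heavy in $O_a$ or in $I_a$, including $c_a$. It may later claim more vertices. A hub \emph{dies} when a vertex that it owns is deleted, or when the procedure \textsc{Match} kills it. The other hubs are \emph{live}.

An \emph{out-port} of a live hub $a$ is a vertex $p$ of $O_a$ with $p\in K\setminus Y$ such that the tree path from $c_a$ to $p$ contains no deleted vertex and no vertex owned by another hub. \emph{In-ports} are defined in the same way from $I_a$.

\paragraph{The Witness.} The witness $W$ has the hubs as its vertices and begins the epoch without edges. We run a \emph{child} instance $\Core(W,D_W)$, where $D_W$ is the set of dead hubs. When the child returns a sparse bisection, we play a round with it, using $\textsc{Match}(A_0,B_0)$ and $\textsc{Match}(B_0,A_0)$. We then start a new child, which receives the current $D_W$ as its initial set.

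\paragraph{Procedure $\textsc{Match}(A_0,B_0)$.} Let $A'\subseteq A_0$ and $B'\subseteq B_0$ be the live hubs not yet matched in this call. While both sets contain at least $\eps M$ hubs, find a shortest path $P$ in $H[K\setminus Y]$ from the out-ports of $A'$ to the in-ports of $B'$.
\begin{itemize}
\item Suppose $P$ exists, has at most $2r$ edges, and leads from a port $p$ of $a$ to a port $q$ of $b$. Add the \emph{real} edge $(a,b)$ to $W$. Hub $a$ claims $P-q$ and the unowned vertices on the tree path from $c_a$ to $p$. Hub $b$ claims the unowned vertices on the tree path from $q$ to $c_b$.
\item Otherwise, run $\Grow$ in $H[K\setminus Y]$ outward from the out-ports of $A'$ and inward from the in-ports of $B'$. Prune the smaller of the two results. We will see that this ends the epoch.
\end{itemize}
When the loop ends, kill all hubs in the smaller of $A'$ and $B'$. Complete the matching by arbitrary \emph{fake} edges. Every fake edge has a dead endpoint.

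\paragraph{Procedure \textsc{Certify}.} While the child holds a set $K_W$, let $R=\{c_a: a\in K_W\}$. We keep ES-trees of depth $3r$ from and to $R$ in $H-D$, rebuilding them for each new child. As long as some $v\in K$ has $\dist_{H-D}(R,v)>3r$, we run $\Grow$ inward from $v$ in $H[K]$.
\begin{itemize}
\item If the result has at most $N/2$ vertices, we prune it.
\item Otherwise, we run $\Grow$ in $H[K]$ outward from the out-ports of $K_W$, and prune that result instead. We will see that this ends the epoch.
\end{itemize}
Vertices $v\in K$ with $\dist_{H-D}(v,R)>3r$ are treated symmetrically. The current operation is complete when $K$ has no vertex of either kind.

\paragraph{Updates.} A deleted vertex is removed from $K$ and from the ES-trees. If the epoch continues and the vertex is owned by a live hub, that hub dies and we pass it to the child as one update. We play rounds for as long as children return bisections, and then run \textsc{Certify}. Pruning is never reported to the child, because paths through pruned vertices still exist in $H-D$.

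\begin{proof}[Proof of Theorem~\ref{thm:core}]
We first check that the embedding is valid and that ports stay plentiful.

\begin{claim}\label{cl:own}
No vertex has two owners. If $(a,b)$ is an edge of $W-D_W$, then $c_a$ reaches $c_b$ in $H-D$. Moreover, $|D_W|\le\eta M$.
\end{claim}
\begin{proof}
The initially owned sets are disjoint, and only unowned vertices are claimed. So it suffices to show that $a$ and $b$ claim disjoint sets when $(a,b)$ is added. The two tree paths lie in the disjoint trees $O_a$ and $I_b$. Suppose a vertex $z$ of $P-q$ lies on the tree path from $q$ to $c_b$. Then $z\in K\setminus Y$, and its tree path is part of that of $q$. So $z$ is an in-port of $b$, which contradicts the minimality of $P$.

An edge between live hubs is real, so it comes with a walk from $c_a$ to $c_b$ through vertices owned by $a$ or $b$. A vertex is undeleted when it becomes owned, and deleting it later kills its owner. Hence the walk avoids $D$.

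Updates kill at most $\eta M/2$ hubs in an epoch. The at most $2\Delta$ calls to \textsc{Match} kill at most $2\Delta\eps M=\eta M/4$ more.
\end{proof}

In particular, every child receives a legal input.

\begin{claim}\label{cl:ports}
During an epoch, $|Y|\le\eta\eps Mt/8$. Any set of at least $\eps M$ live hubs has at least $\eps Mt/2$ out-ports and at least $\eps Mt/2$ in-ports.
\end{claim}
\begin{proof}
Subtrees rooted at the same depth are disjoint. So a tree has at most $(r+1)t/x\le2rt/x$ heavy vertices. There are at most $\Delta M$ real edges, and each causes at most $4r+1\le5r$ claims. Therefore
\[
|Y|\le \frac{4rtM}{x}+5r\Delta M=\frac{\eta\eps Mt}{16}+\frac{\eps Mt}{20x}\le\frac{\eta\eps Mt}{8}.
\]

Let $a$ be live and let $p\in O_a$ not be an out-port. Then $p$ is owned, or $p$ was pruned in this epoch, or some vertex $z$ on the tree path to $p$ is deleted or owned by another hub. In the last case $z$ is not heavy in $O_a$, since heavy vertices are owned by $a$ and $a$ is live. So $z$ accounts for fewer than $x$ vertices $p$. Also, $z$ was deleted or claimed during this epoch. The out-trees are disjoint, so the number of non-ports in the out-trees of all live hubs is at most
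\[
|Y|+\frac{\eps Mt}{8}+x\,(M+5r\Delta M)\le\Big(\frac18+\frac18+\frac6{100}\Big)\eps Mt\le\frac{\eps Mt}{2}.
\]
The out-trees of $\eps M$ or more hubs have at least $\eps Mt$ vertices, which gives the bound. In-ports are symmetric.
\end{proof}

\begin{claim}\label{cl:thin}
Every pruned set is thin in $K$. A set pruned by \textsc{Match}, or in the second case of \textsc{Certify}, ends the epoch.
\end{claim}
\begin{proof}
In \textsc{Match}, the two port sets are at distance more than $2r$ in $H[K\setminus Y]$. The two results of $\Grow$ are therefore disjoint, and the smaller one, $S$, has at most $N/2$ vertices. By Claim~\ref{cl:ports}, $|S|\ge\eps Mt/2$. This ends the epoch and also gives $|Y|\le\eta|S|$. In the direction of growth, $S$ has at most $\eta|S|+|Y|\le2\eta|S|$ neighbors in $K\setminus S$.

The first case of \textsc{Certify} is immediate. In the second case, more than $N/2$ vertices reach $v$ within $r$ steps. Every out-port of $K_W$ is within distance $r$ from $R$ in $H-D$, so the pruned set is within distance $2r$ from $R$. As $\dist_{H-D}(R,v)>3r$, these two sets are disjoint. So the pruned set has fewer than $N/2$ vertices and is thin. Since $K_W$ consists of at least $M/2\ge\eps M$ live hubs, the pruned set has at least $\eps Mt/2$ vertices.
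\end{proof}

\begin{claim}\label{cl:cut}
When the data structure stops, a sparse bisection of $H$ can be read off the pruned and tentatively pruned sets.
\end{claim}
\begin{proof}
List the pruned sets in chronological order, followed by the current tentatively pruned sets, as $S_1,\dots,S_q$. Label each as out-thin or in-thin according to how it was found. Their total size lies between $N/5$ and $N/5+N/2$.

Let $U$ consist of $D$ and, if hubs are being constructed, the vertices of their trees. Then $|U|\le\eta N+2Mt\le2\eta N$. Each $S_i$ has at most $2\eta|S_i|$ neighbors, in its direction, outside $U\cup S_1\cup\dots\cup S_i$. Call these its \emph{boundary}.

By symmetry, assume that the union $A$ of the out-thin sets has at least $N/10$ vertices. Its complement $B$ has at least $3N/10$ vertices. Consider an edge $(u,v)$ with $u\in S_i\subseteq A$, $v\in B$ and $u,v\notin U$. If $v$ lies in no earlier set, then $v$ is in the boundary of $S_i$. Otherwise $v$ lies in an in-thin set $S_j$ with $j<i$, and $u$ is in the boundary of $S_j$.

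So every edge from $A$ to $B$ has an endpoint in $U$ or in a boundary. There are at most $4\eta N$ such vertices, and each is incident to at most $\Delta$ edges from $A$ to $B$. Hence $e(A,B)\le4\Delta\eta N\le N/20$.
\end{proof}

Correctness now follows by induction on $N$. If the data structure has not stopped, then $|K|\ge N-\eta N-N/5\ge N/2$. The hubs in $K_W$ reach each other in $W-D_W$. By Claim~\ref{cl:own}, the vertices of $R$ reach each other in $H-D$. When \textsc{Certify} is complete, every vertex of $K$ reaches $R$ and is reached from $R$. It remains to bound the time.

\begin{claim}\label{cl:time}
An instance with $N$ vertices and $k$ updates spends time $\Ot(N+k)$ outside its children. Its children have at most $N/2+4\Delta k/\eta$ vertices in total, and receive at most $k$ updates in total.
\end{claim}
\begin{proof}
No vertex is pruned twice, so the number of epochs is at most
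\[
T=1+\frac{8N}{\eps Mt}+\frac{2k}{\eta M}.
\]

Each epoch takes time $\Ot(N)$ outside the children. An attempt to construct a hub costs $O(\Delta t)$ and removes a vertex from $K'$. During a call to \textsc{Match}, the graph $H[K\setminus Y]$ and both port sets only shrink. So one ES-tree of depth $2r+1$, with an auxiliary sink attached to the in-ports, finds all the paths. Updating the ports after a claim costs $O(t)$. There are $O(\Delta)$ calls to \textsc{Match} and $O(\Delta)$ ES-trees for \textsc{Certify}. Every other call to $\Grow$ is paid for by the vertices it prunes, or is followed by the end of the epoch. Since $N/M\le4t/\eta$, the total is $\Ot(NT)=\Ot(N+k)$.

By Lemma~\ref{lem:game}, an epoch has at most $\Delta+1\le2\Delta$ children. The total number of their vertices is at most
\[
2\Delta M\cdot T=2\Delta M+\frac{16\Delta N}{\eps t}+\frac{4\Delta k}{\eta}
\le\frac{N}{100t}+\frac{16N}{100xr}+\frac{4\Delta k}{\eta}\le\frac N2+\frac{4\Delta k}{\eta}.
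\]
Finally, an update kills at most one hub by Claim~\ref{cl:own}, and only the current child receives this death as an update. Later children see it in their initial set. The same is true of the hubs killed by \textsc{Match}.
\end{proof}

Let $N_j$ and $k_j$ be the total numbers of vertices and of updates over all instances at recursion depth $j$. Claim~\ref{cl:time} gives $k_j\le k$ and $N_{j+1}\le N_j/2+4\Delta k/\eta$. Hence $N_j\le N+8\Delta k/\eta$ for every $j$. The depth is at most $\log_2N$, so the total time is $\Ot(N+k)$.
\end{proof}

\section{Strongly Connected Clusters via the Lazy Cut-Matching Framework}\label{sec:cluster}

We now return to the input graph $G$. Our goal is to keep a cluster $C$ strongly connected by cutting balls out of it. The two main theorems need different balls, so we leave their choice to a rule.

\begin{definition}[Carving Rule]
A \emph{carving rule of radius $\delta\ge1$} is a search that receives a set $C$, a number $N\ge w(C)$, a vertex $v\in C$ and a direction. Without modifying anything, it either
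\begin{enumerate}
\item returns a set $S$ with $v\in S\subseteq C$ and $w(S)\le N/2$, in time $O(w(S))$, or
\item reports in time $O(N)$ that the ball of radius $\delta$ around $v$ in $G[C]$, in the given direction, is \emph{large}, meaning that its weight exceeds $N/2$. This report must be correct.
\end{enumerate}
\end{definition}

We often run two searches in lockstep until one of them returns a set $S$. This takes time $O(w(S))$, or time $O(N)$ if both report a large ball.

\begin{theorem}\label{thm:cluster}
Given a nonempty set $C_0\subseteq V$ and a carving rule of radius $\delta$, there is a deterministic data structure that maintains a nonempty set $C$, starting from $C_0$, while $G$ undergoes edge deletions. The graph $G[C]$ is strongly connected after initialization and after each deletion. The set $C$ changes only by the removal of sets returned by the rule, which is always called with $N\le w(C_0)$. The total time is $\Ot(w(C_0)\,\delta^2)$.
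\end{theorem}

\subsection{Reduction to Bounded-Degree Witnesses}

The cluster may have bottlenecks, so the first witness has to be embedded with congestion. We pay for this only once. As in the congestion balancing of \cite{BPS20}, we double the capacities on a cut whenever it blocks a matching.

\paragraph{Stages.} Let $\gamma=\eps/4$. At the start of a \emph{stage}, set $N=w(C)$ and place $w(v)$ \emph{tokens} on each $v\in C$. Give every edge of $G[C]$ capacity $\kappa(e)=1$. We write $\|\kappa\|$ for the total capacity of these edges, including those that later disappear, so initially $\|\kappa\|\le N$. The stage ends as soon as weight more than $\gamma N$ has been removed from $C$. Since each removed set has weight at most $N/2$, the cluster never becomes empty. Let
\[
Q=\big\lfloor 8\delta\log_2(4N)/\eps\big\rfloor+1 .
\]
A stage performs at most $Q$ doublings, and each will add at most $2N$ to $\|\kappa\|$.

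\begin{lemma}\label{lem:flow}
Suppose $\|\kappa\|\le(2Q+1)N$, and let $A_0,B_0$ be disjoint sets of $s$ tokens each. In time $\Ot(N\delta)$ we can find either
\begin{enumerate}
\item a matching of at least $s-\eps N$ tokens of $A_0$ to tokens of $B_0$, with a path in $G[C]$ for each pair, such that every edge $e$ lies on at most $\kappa(e)$ paths, or
\item a set $Z\subseteq C$ such that $Z$ and $C\setminus Z$ each hold at least $3\eps N/4$ tokens, and the edges from $Z$ to $C\setminus Z$ have total capacity at most $2N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each token of $A_0$ that lies in $C$ supplies one unit, and each token of $B_0$ that lies in $C$ demands one unit. Compute $2Q+1$ successive blocking flows in $G[C]$ with capacities $\kappa$. If the flow has value at least $s-\eps N$, decompose it into paths in time $O(N+\|\kappa\|)$. Paths without edges are allowed.

Otherwise, the unused supply and the unmet demand both exceed $(\eps-\gamma)N=3\eps N/4$. For $0\le i\le2Q$, let $Z_i$ be the set of vertices within residual distance $i$ of the vertices with unused supply. After $2Q+1$ blocking flows, no $Z_i$ contains a vertex with unmet demand. Each residual edge leaves at most one $Z_i$, and the residual capacities sum to at most $\|\kappa\|$. So the residual capacity leaving some $Z_i$ is at most $N$. The capacity of the edges leaving $Z_i$ equals this residual capacity plus the net flow out of $Z_i$, which is also at most $N$.
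\end{proof}

\paragraph{Epochs.} A stage is divided into epochs. An epoch starts with the edgeless witness $W$ on the $N$ tokens and runs $\Core(W,D_W)$, where $D_W$ is the set of dead tokens. When $\Core$ returns a sparse bisection, we play a round and start a new instance.

Each of the two matchings of a round is obtained from Lemma~\ref{lem:flow}. If the lemma returns a set $Z$, we double $\kappa$ on the edges from $Z$ to $C\setminus Z$ and try again. If it returns a matching, we store the paths and complete the matching by fake edges. A token is \emph{dead} if
\begin{enumerate}
\item[(a)] its vertex has left $C$, or
\item[(b)] it is the tail of a fake edge of $W$, or
\item[(c)] it is the tail of an edge of $W$ whose stored path has lost an edge of $G[C]$.
\end{enumerate}
The epoch ends as soon as more than $\eta N/2$ tokens are dead for reason (c). Until then, new deaths are passed to $\Core$ one at a time, and $|D_W|\le\gamma N+2\Delta\eps N+\eta N/2\le\eta N$, as Theorem~\ref{thm:core} requires.

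\paragraph{Certifying the Cluster.} Suppose $\Core$ has processed all deaths and holds a set $K$. Let $R\subseteq C$ be the set of vertices carrying a token of $K$. We keep ES-trees of depth $2\delta$ from and to $R$ in $G[C]$, rebuilding them for each new instance of $\Core$.

If some $v\in C$ has $\dist(R,v)>2\delta$, we pick any $u\in R$ and run the rule outward from $u$ and inward from $v$ in lockstep. The two balls of radius $\delta$ are disjoint, so they are not both large. We remove the returned set from $C$, process the resulting deaths, and repeat. The case $\dist(v,R)>2\delta$ is symmetric.

\paragraph{Flushing.} After the $Q$-th doubling we abandon the witness and end the stage by force. We pick any $c\in C$ and run the rule from $c$ in both directions in lockstep. If a set is returned, we remove it and repeat with a new $c$.

If both balls of $c$ are large, we compute the set $F$ of all $v\in C$ with $\dist(c,v)>2\delta$ or $\dist(v,c)>2\delta$ in $G[C]$. For each $v\in F$ that is still in $C$, we run the rule from $v$, inward in the first case and outward in the second, and remove the result. This search does return a set. Indeed, when $F$ was computed, the ball of $v$ was disjoint from a large ball of $c$, and it has only shrunk since then.

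\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
We first show that flushing does its job.

\begin{claim}
Flushing ends the stage and takes time $O(N)$.
\end{claim}
\begin{proof}
Searches that return a set are paid for by its weight, and the remaining work is done once. Suppose the stage is still running when $F$ is computed. Call a token \emph{good} if it lies in $C\setminus F$ at this time. It suffices to show that more than $\gamma N$ tokens are not good, so assume the contrary.

For each good token, fix a path to $c$ and a path from $c$ in the current $G[C]$, each with at most $2\delta$ edges. These paths were present throughout the stage. Let $\Psi$ be the sum of $\log_2\kappa(e)$ over all these paths and all their edges $e$. Initially $\Psi=0$. An edge is doubled only when its capacity is at most $2N$, so $\Psi\le4\delta N\log_2(4N)$ at all times.

Consider a doubling on the edges leaving $Z$. Both sides of this cut hold at least $3\eps N/4-\gamma N=\eps N/2$ good tokens. If $c\notin Z$, the path to $c$ of every good token in $Z$ leaves $Z$. If $c\in Z$, the path from $c$ to every good token outside $Z$ leaves $Z$. Either way $\Psi$ grows by at least $\eps N/2$. Hence $Q\le8\delta\log_2(4N)/\eps$, a contradiction.
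\end{proof}

Every edge of $W-D_W$ has its stored path in $G[C]$. By Theorem~\ref{thm:core}, the vertices of $R$ therefore reach each other in $G[C]$. An operation ends only when all of $C$ is within distance $2\delta$ of $R$ in both directions, so $G[C]$ is then strongly connected.

For the running time, fix a stage. An edge $e$ disappears from $G[C]$ at most once, and at that moment it lies on at most $2\Delta\kappa(e)$ stored paths. So there are at most $2\Delta(2Q+1)N$ deaths for reason (c) in the stage, and the number of epochs is at most
\[
1+4\Delta(2Q+1)/\eta=\Ot(\delta).
\]
Each epoch has at most $\Delta$ rounds. The stage therefore uses $\Ot(\delta)$ instances of $\Core$, ES-trees and calls to Lemma~\ref{lem:flow}, counting the at most $Q$ calls that end in a doubling. Each of these costs $\Ot(N\delta)$. Tracking the stored paths costs time linear in their total length, which is within the same bound. So a stage takes time $\Ot(N\delta^2)$, and there are $O(\log m/\gamma)=\Ot(1)$ stages.
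\end{proof}

\appendix
\section{Appendix}

\subsection{Previous Work}\label{app:prev}

\paragraph{Decremental Strong Connectivity.} For graphs with $n$ vertices, Roditty and Zwick \cite{RZ08} obtained expected total time $O(mn)$ using random roots, and \L\k{a}cki \cite{Lac13} matched this deterministically. Randomized algorithms then reached $\Ot(m\sqrt n)$ \cite{CHILP16} and $\Ot(m)$ \cite{BPW19}. The deterministic bound fell to $mn^{2/3+o(1)}$ through directed expanders \cite{BPS20}, and to $m^{1+o(1)}$ through decremental min-cost flow \cite{BCKLMPS24}. Deterministic polylogarithmic overhead is known for undirected graphs \cite{HLT01} and for planar directed graphs \cite{IKLS17}.

\paragraph{Directed Expander Decompositions.} The near-linear algorithm of \cite{SW19} for undirected graphs was carried over to directed graphs in \cite{SP25}, and the logarithmic factors were reduced in \cite{FLL25,Vau26}. All of these algorithms are randomized. The work closest to ours is \cite{BPS20}. Its robust witness is maintained deterministically in time $m^{1+o(1)}/\phi^2$ and is a certified expander. Theorem~\ref{thm:cluster} keeps its capacity doubling and its quadratic dependence on the path length, gives up the certificate of expansion, and thereby removes the factor $m^{o(1)}$.

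\paragraph{Hierarchies with Polylogarithmic Overhead.} For undirected graphs, \cite{MP26,MPY26} build deep hierarchies of sparsifiers in which updates do not snowball, and obtain polylogarithmic worst-case update times. These hierarchies use randomized static expander decompositions. Our bounds are amortized, so our method does not derandomize those results.

\subsection{The Number of Rounds}\label{app:game}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
The two matchings of a round define a permutation that exchanges $A_0$ and $B_0$ and fixes all other vertices. Consider the walk that, in each round, applies this permutation with probability $1/2$. Let $p_a$ be the current distribution of the walk started at $a$. The matrix with rows $p_a$ is doubly stochastic. Let $\Phi$ be the sum of the entropies of the $p_a$, in natural logarithms. Then $\Phi$ starts at $0$ and never exceeds $M\ln M$. We show that each round increases it by at least $M/800$.

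Consider a round with bisection $(A,B)$. Every vertex always holds total mass $1$, so each existing edge of $W$ has carried total mass $1/2$. Hence
\[
\mu:=\sum_{a\in A}p_a(B)\le e(A,B)/2\le M/40 .
\]
By double stochasticity, also $\sum_{b\in B}p_b(A)=\mu$. Therefore
\[
\sum_{a\in A}\big(p_a(A_0)-p_a(B_0)\big)\ge|A_0|-2\mu\ge M/20 .
\]
Let $q_a$ be the image of $p_a$ under the new permutation, and let $\tau_a$ be the total variation distance between $p_a$ and $q_a$. Since $q_a(B_0)=p_a(A_0)$, we get $\sum_a\tau_a\ge M/20$.

The distributions $p_a$ and $q_a$ have the same entropy. So replacing $p_a$ by $(p_a+q_a)/2$ raises its entropy by the average of the relative entropies of $p_a$ and $q_a$ with respect to this midpoint. By Pinsker's inequality, this is at least $2(\tau_a/2)^2=\tau_a^2/2$. By Cauchy--Schwarz, $\Phi$ grows by at least $(M/20)^2/(2M)=M/800$.
\end{proof}

\subsection{Dynamic Strong Decomposition}\label{app:dec}

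\begin{proof}[Proof of Theorem~\ref{thm:dec}]
We use the following rule, described for the outward direction. Let $S_i$ be the out-ball of radius $i$ around $v$ in $G[C]$. For $i=0,1,\dots$, report a large ball if $w(S_i)>N/2$, and otherwise return $S_i$ if $e(S_i,C\setminus S_i)\le\phi\, w(S_i)$. If the search continues, then
\[
w(S_{i+1})\ge w(S_i)+e(S_i,C\setminus S_i)>(1+\phi)\,w(S_i).
\]
So this is a carving rule of radius $\delta=\lceil\log_2(2m)/\phi\rceil$.

We keep an ordered partition into clusters, starting with the single cluster $V$, and run Theorem~\ref{thm:cluster} on each cluster. When an out-ball $S$ is removed from $C$, it becomes a new cluster placed directly after $C\setminus S$, and the edges from $S$ to $C\setminus S$ enter $E^r$. An in-ball is placed directly before $C\setminus S$, and the edges from $C\setminus S$ to $S$ enter $E^r$. Every edge that points backward in the order is in $E^r$, and every cluster is strongly connected. So this is a strong decomposition.

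A new cluster has at most half the initial weight of the cluster it came from. Each vertex therefore moves at most $\log_2(2m)$ times, and the removed sets have total weight $O(m\log m)$. Hence $O(\phi m\log m)$ edges enter $E^r$, and the total time is $\Ot(m\delta^2)=\Ot(m/\phi^2)$.
\end{proof}

\subsection{Dynamic Strongly Connected Components}\label{app:scc}

To avoid cutting short cycles, we let clusters overlap, as in dynamic neighborhood covers \cite{Chu21}.

\begin{lemma}\label{lem:cover}
Given $X\subseteq V$ and an integer $h\ge1$, we can deterministically maintain an \emph{$h$-cover} of $X$ in total time $\Ot(w(X)h^2)$. This is a family of clusters $C\subseteq X$ such that each $G[C]$ is strongly connected, and every cycle of $G[X]$ with at most $h$ edges lies inside a cluster. The clusters ever created have total initial weight $O(w(X)\log m)$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil\log_2(2m)\rceil$, and let $S_i$ be the ball of radius $ih$ around $v$ in $G[C]$ in the given direction. The rule reports a large ball as soon as the explored weight exceeds $N/2$. Otherwise it returns the first $S_i$ with $w(S_{i+1})\le(1+1/\ell)\,w(S_i)$. As $(1+1/\ell)^{\ell^2}\ge2m$, we have $i<\ell^2$. So this is a carving rule of radius $\delta=h\ell^2$.

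We start with the cluster $X$ and run Theorem~\ref{thm:cluster} on each cluster. Whenever $S_i$ is removed from $C$, we create the new cluster $S_{i+1}$. A cycle in $C$ with at most $h$ edges either avoids $S_i$ or lies inside $S_{i+1}$, so it stays covered.

The sets removed from one cluster are disjoint. So the clusters created from a cluster of initial weight $N_0$ have total weight at most $(1+1/\ell)N_0$, and each has weight at most $N_0/2$. There are thus at most $\ell+1$ generations of clusters, each of total weight at most $(1+1/\ell)^\ell w(X)\le3w(X)$. The time bound follows from Theorem~\ref{thm:cluster}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scc}]
Each SCC $X$ has a parameter $h_X$. The clusters inside $X$ belong to an $h_X$-cover that was started for $X$ or for an earlier SCC containing $X$. Clusters are strongly connected, so each lies inside one SCC. They also evolve independently, so we may discard the clusters in one SCC without affecting the others.

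Let $J$ be the undirected graph that joins each cluster to its vertices. We maintain its connectivity with \cite{HLT01}. A \emph{block} is the set of vertices of $G$ in a component of $J$. Every block is strongly connected, being a connected union of strongly connected sets. Conversely, every cycle of an SCC $X$ with at most $h_X$ edges lies in a block. So if $X$ is not a single block, its mesh exceeds $h_X$.

We maintain the invariant that the blocks are exactly the SCCs. To \emph{repair} an SCC $X$ that is not a single block, we discard its clusters, double $h_X$ and start a new cover of $X$, repeating until $X$ is one block. Initially we compute the SCCs statically, start a $1$-cover for each, and repair where necessary.

Suppose an edge inside an SCC $X$ is deleted. We pass the deletion to the clusters that contain the edge and update $J$. Say $X$ now consists of blocks $X_1,\dots,X_q$ with $q\ge2$. Each of the corresponding components of $J$ contains an endpoint of an edge of $J$ that was just deleted. So we can identify these components and count their vertices in time $\Ot(1)$ per update of $J$.

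Let $X_1$ be the block with the most vertices. We list the other blocks and scan their incident edges. This gives the graph obtained from $G[X]$ by contracting every block, and a static linear-time computation on it yields the new SCCs. They inherit the parameter $h_X$, and we repair those that contain more than one block. If $X_1$ is an SCC, it keeps the label of $X$. All other vertices of $X$ are relabeled.

The parameter of the SCC containing $v$ is doubled only while it is smaller than $h(v)$. So it never exceeds $2h(v)$. By Lemma~\ref{lem:cover} and a geometric sum, all covers together take time $\Ot(\sum_v w(v)h(v)^2)$. Let $c(v)$ be the number of clusters that ever contain $v$. Each vertex takes part in $O(\log m)$ covers, so $\sum_v c(v)=\Ot(m)$. This also bounds the number of updates to $J$.

Listing a vertex $v$ outside $X_1$, with its edges and clusters, costs $\Ot(w(v)+c(v))$. Each time this happens, either the number of vertices in its SCC halves or its parameter doubles. So it happens $O(\log m)$ times per vertex, for a total of $\Ot(m)$.

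For reachability from a source $s$ we use the usual counters on the acyclic graph of SCCs \cite{Ita88}. Initially the reachable SCCs are marked, and each SCC counts its incoming edges from other marked SCCs. When an SCC splits, its pieces inherit its mark, and the scan above supplies the changes to the counters. A marked SCC that does not contain $s$ is unmarked when its counter is zero, and its outgoing edges are then discounted. Since the graph of SCCs is acyclic, the marked SCCs are exactly the reachable ones. Each vertex is unmarked once, so this adds $\Ot(m)$ time.
\end{proof}

\end{document}
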